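\documentclass[onecolumn,10pt,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\begin{document}

\title{A Short Proof of Optimal Cooperative Repair for $(n,k)$ Hadamard MSR Codes with Small Sub-packetization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In cooperative repair, several failed nodes of a distributed storage system are rebuilt together. Liu, Cai, and Tang (2022) proved that, for $h+1=(2\ell+1)2^m$, any $h$ failed nodes of the $(n,k)$ Hadamard MSR code with sub-packetization $(2\ell+1)2^n$ can be cooperatively repaired from $d=k+1$ helper nodes with optimal bandwidth. Their proof treats $\ell=0$ and $\ell\ge 1$ separately, and the second case has three types of failed nodes. In this paper, we give a short, self-contained proof with no case distinction. We label the failed nodes by the nonzero elements of an abelian group of order $h+1$. All failed nodes then follow one rule, and each symbol still missing after the download phase is found by one subtraction. As a by-product, for any $d$, we reduce the sub-packetization $(d-k+h)(d-k+1)^n$ of Ye's scheme by the factor $\gcd(d-k+1,h-1)$.
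\end{abstract}

\begin{IEEEkeywords}
Cooperative repair, Hadamard MSR codes, sub-packetization, syndrome, optimal repair bandwidth.
\end{IEEEkeywords}

\section{Introduction}

Distributed storage systems commonly protect their data with maximum distance separable (MDS) codes. An $(n,k)$ MDS code places $N$ symbols on each of $n$ nodes so that any $k$ nodes determine the file of $kN$ symbols. The number $N$ is the \textit{sub-packetization}, and the number of symbols transmitted to rebuild failed nodes is the \textit{repair bandwidth}. Minimum storage regenerating (MSR) codes, due to Dimakis \textit{et al.} \cite{Dimakis}, are the MDS codes that minimize this bandwidth for one failure.

When $h$ nodes fail together, the cooperative repair model \cite{Hu,Shum} rebuilds them in two steps:
\begin{enumerate}
\item \textbf{Download phase:} Every failed node contacts $d\ge k$ surviving nodes, called helper nodes, and receives $\beta_1$ symbols from each;
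\item \textbf{Cooperative phase:} Every failed node sends $\beta_2$ symbols, computed from its download, to every other failed node.
\end{enumerate}
For an MDS code, the bandwidth $\gamma=h(d\beta_1+(h-1)\beta_2)$ satisfies \cite{Hu,Shum}
\begin{equation}\label{Eqn_Bound}
\gamma\ge \frac{h(d+h-1)N}{d-k+h}.
\end{equation}
A repair scheme is \textit{optimal} if equality holds, which is the case when $\beta_1=\beta_2=N/(d-k+h)$.

Ye and Barg \cite{YB-coop} first attained \eqref{Eqn_Bound} with explicit codes for all admissible parameters. Optimal-access codes were then given by Zhang \textit{et al.} \cite{ZZW} and recently improved in \cite{ZXL}. Ye \cite{Ye} reached $N=(d-k+h)(d-k+1)^n$ by taking $d-k+h$ instances of the Hadamard MSR code \cite{PDC,YB-MSR}. For $d=k+1$ and $h+1=(2\ell+1)2^m$ with $\ell,m\ge 0$, Liu, Cai, and Tang \cite[Theorems 2 and 3]{LCT} showed that $2\ell+1$ instances suffice, so that $N=(2\ell+1)2^n$. Later, Zhang, Li, and Hu \cite{ZLH} achieved $N=(d-k+h)(d-k+1)^{\lceil n/2\rceil}$. Their code is a different one, so their result does not contain that of \cite{LCT}.

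To our knowledge, the theorem of \cite{LCT} has had only its original proof. That proof pairs symbols inside one instance by a Hamming code of length $2^m-1$, and adds two further rules for pairing symbols of different instances. Zhang \cite{Zhang} gave a more compact account of the Hamming code argument when adapting it to centralized repair, but for $d=k+1$ this account covers only $\ell=0$.

In this paper, we prove the whole theorem, for the same codes over the same fields, with one pairing rule. The new step is to treat the instance number as one more coordinate of a syndrome. This syndrome takes $h+1$ values: the value zero is shared by all failed nodes, and each nonzero value belongs to one of them. Table \ref{Tab_Comparison} compares the proofs. The other ingredients are known. Downloading sums of paired symbols and exchanging the decoded sums is Ye's method \cite{Ye}, and pairing inside an instance along a Hamming code is due to \cite{LCT}. Obtaining a tiling from the kernel of a homomorphism is a classical technique \cite{SS}.

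\begin{table}[h]
\begin{center}
\caption{Comparison of proofs for Hadamard MSR codes with $d=k+1$ and $h+1=(2\ell+1)2^m$}\label{Tab_Comparison}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & sub-packetization $N$ & classes of indices & pairing rules & successive subtractions\\
\hline
Ye \cite{Ye} & $(h+1)2^n$ & $h+1$ & 1 & 1\\
\hline
Liu \textit{et al.} \cite{LCT} & $(2\ell+1)2^n$ & $(2\ell+1)2^{2^m-1}$, each ordered & up to 3 & up to 3\\
\hline
This paper & $(2\ell+1)2^n$ & $h+1$ & 1 & 1\\
\hline
\end{tabular}
\end{center}
\end{table}

Section \ref{Sec_Pre} defines the code, and Section \ref{Sec_Principle} proves the repair principle for one pair of symbols. Section \ref{Sec_Main} completes the proof of the theorem. Section \ref{Sec_General}, which that proof does not use, treats any number of helper nodes. Section \ref{Sec_Conclusion} concludes the paper.

\section{Preliminaries}\label{Sec_Pre}

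This section fixes the notation and recalls the Hadamard MSR code.
\begin{itemize}
\item For integers $u<v$, write $[u,v)=\{u,u+1,\cdots,v-1\}$. The nodes are numbered by $[0,n)$, and $r=n-k$.
\item $\mathbb{Z}_s$ is the additive group of integers modulo $s$. Both $\mathbb{Z}_1$ and $\mathbb{Z}_2^0$ are the group $\{0\}$.
\item The coordinates of $\mathbf{a}\in\mathbb{Z}_s^n$ are $a_0,\cdots,a_{n-1}$, and $\mathbf{e}_i$ is the $i$-th unit vector.
\end{itemize}

Let $\lambda_{j,b}$, $j\in[0,n)$, $b\in\mathbb{Z}_2$, be any $2n$ distinct elements of a finite field $\mathbb{F}_q$. In the $(n,k)$ \textit{Hadamard MSR code with $L$ instances}, node $j$ stores one symbol $f_{j,x}\in\mathbb{F}_q$ for each index $x=(w,\mathbf{a})$ in the group
\begin{equation*}
X=\mathbb{Z}_L\times\mathbb{Z}_2^n,
\end{equation*}
where $w$ is the instance number. Thus $N=L2^n$. The code is defined by the parity-check equations
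\begin{equation}\label{Eqn_Parity}
\sum_{j=0}^{n-1}\lambda_{j,a_j}^t f_{j,x}=0,\qquad x=(w,\mathbf{a})\in X,~t\in[0,r),
\end{equation}
with $0^0=1$. For each $x$, any $r$ columns of this system form an invertible Vandermonde matrix, so the code is MDS.

\section{The repair principle for one pair of symbols}\label{Sec_Principle}

Let $\mathcal{E}\subset[0,n)$ be any set of $h$ failed nodes, and let $\mathcal{H}\subseteq[0,n)\setminus\mathcal{E}$ be any set of $k+1$ helper nodes. The following principle comes from \cite{YB-MSR,Ye} and is also used in \cite{LCT,Zhang}.

\begin{Lemma}\label{Lem_Pair}
Let $i\in\mathcal{E}$, $x=(w,\mathbf{a})\in X$, and $y=(w',\mathbf{a}+\mathbf{e}_i)\in X$. The $k+1$ sums $f_{j,x}+f_{j,y}$, $j\in\mathcal{H}$, determine $f_{i,x}$, $f_{i,y}$, and the sums $f_{j,x}+f_{j,y}$ for all $j\ne i$.
\end{Lemma}

\begin{proof}
Adding the equations \eqref{Eqn_Parity} at $x$ and at $y$ gives
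\begin{equation*}
\lambda_{i,a_i}^t f_{i,x}+\lambda_{i,a_i+1}^t f_{i,y}+\sum_{j\ne i}\lambda_{j,a_j}^t\,(f_{j,x}+f_{j,y})=0,\qquad t\in[0,r).
\end{equation*}
These $r$ equations involve $n+1$ quantities, attached to $n+1$ distinct elements $\lambda$. Since $k+1$ of the quantities are given, the other $r$ are the solution of an invertible Vandermonde system.
\end{proof}

\section{Optimal cooperative repair scheme for Hadamard MSR codes with $d=k+1$}\label{Sec_Main}

Write $h+1=L2^m$ with $L=2\ell+1$, and take the code with $L$ instances.

\textbf{\textit{Grouping}:} ~The group $G=\mathbb{Z}_L\times\mathbb{Z}_2^m$ has exactly $h$ nonzero elements. Assign them one-to-one to the failed nodes, and let $g_i=(w_i,\mathbf{b}_i)$ be the element assigned to $i\in\mathcal{E}$. Define the \textit{syndrome} $\sigma:X\to G$ by
\begin{equation}\label{Eqn_Syndrome}
\sigma(w,\mathbf{a})=\Big(w,\ \sum_{i\in\mathcal{E}}a_i\mathbf{b}_i\Big),
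\end{equation}
and let $S_g$ be the class of indices with syndrome $g\in G$.

\textbf{\textit{Pairing}:} ~Node $i\in\mathcal{E}$ pairs each $x\in S_0$ with $x+p_i$, where $p_i=(w_i,\mathbf{e}_i)$.

\begin{Lemma}\label{Lem_Partition}
The $h+1$ sets $S_0$ and $S_0+p_i$, $i\in\mathcal{E}$, partition $X$. In particular, $|S_0|=N/(h+1)$.
\end{Lemma}

\begin{proof}
The map $\sigma$ is additive and $\sigma(p_i)=g_i$, so $S_0+p_i=S_{g_i}$. The syndrome of any index is either $0$ or exactly one of the $g_i$.
\end{proof}

The failed nodes are now repaired as follows.

\textbf{Download phase:} ~Node $i\in\mathcal{E}$ downloads
\begin{equation*}
f_{j,x}+f_{j,x+p_i},\qquad x\in S_0,
\end{equation*}
from every $j\in\mathcal{H}$. By Lemma \ref{Lem_Pair}, it obtains its own symbols on $S_0$ and $S_0+p_i$, as well as the same sums for every other failed node $j$.

\textbf{Cooperative phase:} ~Each node $i'\in\mathcal{E}\setminus\{i\}$ sends to node $i$ the sums
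\begin{equation*}
f_{i,x}+f_{i,x+p_{i'}},\qquad x\in S_0,
\end{equation*}
which it has just obtained. Node $i$ subtracts the known symbols $f_{i,x}$ and gets its symbols on $S_0+p_{i'}$. By Lemma \ref{Lem_Partition}, it then has all of its symbols.

Every message in either phase has $|S_0|=N/(h+1)$ symbols. Hence
\begin{equation*}
\gamma=h\big((k+1)+(h-1)\big)\frac{N}{h+1}=\frac{h(k+h)N}{h+1},
\end{equation*}
which is the right-hand side of \eqref{Eqn_Bound} for $d=k+1$. We have proved the following result, whose cases $\ell=0$ and $\ell\ge1$ are Theorems 2 and 3 of \cite{LCT}.

\begin{Theorem}\label{Thm_Main}
Let $1\le h\le n-k-1$ and $h+1=(2\ell+1)2^m$ with $\ell,m\ge0$. The $(n,k)$ Hadamard MSR code with sub-packetization $N=(2\ell+1)2^n$ has an optimal cooperative repair scheme for any $h$ failed nodes and any $d=k+1$ helper nodes. In particular, $N=2^n$ suffices when $(h+1)\mid 2^n$.
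\end{Theorem}

\begin{Remark}
For $\ell=0$ the scheme above is that of \cite{LCT}, and for $m=0$ it is that of \cite{Ye}. For $\ell,m\ge1$ it differs from both. In \cite{LCT}, only $2^m-1$ of the failed nodes index a coordinate of the Hamming code. The pairs of the remaining nodes cannot change the Hamming coset, so they have to start from all $2^m$ cosets in instance $0$. This leads to the different types of nodes and to the chain of subtractions. In \eqref{Eqn_Syndrome}, the vectors $\mathbf{b}_i$ may repeat or vanish. One pair can therefore change both the instance and the coset, and all pairs can start from $S_0$. Restricted to the coordinates in $\mathcal{E}$, the set $S_0$ is a perfect $L$-fold covering of radius one, a notion studied in \cite{WCL}.
\end{Remark}

\begin{Example}
Take $(n,k)=(14,2)$ and $\mathcal{E}=[0,11)$, as in the last example of \cite{LCT}. Here $h+1=3\cdot2^2$. Let $w_i=\lfloor (i+1)/4\rfloor$, and let $\mathbf{b}_i$ consist of the two binary digits of $(i+1)\bmod 4$. Then $S_0$ is the set of the $2^{12}$ indices $(0,\mathbf{a})$ with
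\begin{equation*}
a_0+a_2+a_4+a_6+a_8+a_{10}=0,\qquad a_1+a_2+a_5+a_6+a_9+a_{10}=0.
\end{equation*}
The syndrome of an index names the node responsible for it. For instance, $y=(2,\mathbf{e}_0+\mathbf{e}_1)$ has syndrome $(2,(1,1))=g_{10}$, and its partner is $x=y-p_{10}=(0,\mathbf{e}_0+\mathbf{e}_1+\mathbf{e}_{10})\in S_0$. Node $10$ finds $f_{10,y}$ in the download phase. Every other failed node $i$ receives $f_{i,x}+f_{i,y}$ from node $10$ and subtracts $f_{i,x}$.
\end{Example}

\section{Optimal cooperative repair scheme for Hadamard MSR codes with $k\le d\le n-h$}\label{Sec_General}

The scheme of \cite{LCT} is confined to $d=k+1$. In this section, we show that a syndrome containing the instance number can also save instances for other $d$. Let $h\ge2$, $s=d-k+1$, $c=\gcd(s,h-1)$, and $L=(s+h-1)/c$. The Hadamard MSR code is now given by \eqref{Eqn_Parity} with $X=[0,L)\times\mathbb{Z}_s^n$ and $sn$ distinct elements $\lambda_{j,b}$, $b\in\mathbb{Z}_s$. Thus $N=Ls^n$. Let $\mathcal{E}=\{i_0,\cdots,i_{h-1}\}$ and $|\mathcal{H}|=d$.

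\textbf{\textit{Grouping}:} ~For $g\in[0,s+h-1)$, let $S_g$ be the class of indices $(w,\mathbf{a})$ with
\begin{equation*}
cw+\big((a_0+\cdots+a_{n-1})\bmod c\big)=g.
\end{equation*}
This is well defined because $c\mid s$. The classes partition $X$, and each has $s^n/c=N/(d-k+h)$ elements.

\textbf{\textit{Pairing}:} ~Pairs become $s$-tuples. For each $(0,\mathbf{a})\in S_0$, node $i_u$ uses the indices
\begin{equation*}
x_g=\big(\lfloor g/c\rfloor,\ \mathbf{a}+g\mathbf{e}_{i_u}\big),\qquad g\in[u,u+s).
\end{equation*}
For fixed $u$ and $g$, the index $x_g$ runs through $S_g$ exactly once as $(0,\mathbf{a})$ runs through $S_0$.

\textbf{Download phase:} ~For each of its tuples, node $i_u$ downloads $\sum_g f_{j,x_g}$ from every $j\in\mathcal{H}$. Adding \eqref{Eqn_Parity} over the tuple gives
\begin{equation*}
\sum_{g}\lambda_{i_u,a_{i_u}+g}^t f_{i_u,x_g}+\sum_{j\ne i_u}\lambda_{j,a_j}^t\Big(\sum_{g}f_{j,x_g}\Big)=0,\qquad t\in[0,r).
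\end{equation*}
The $s$ values of $g$ are distinct modulo $s$, so this is an invertible Vandermonde system in $s+(n-1)-d=r$ unknowns. Node $i_u$ thus obtains its own symbols on $S_u,\cdots,S_{u+s-1}$ and the sums $\sum_g f_{j,x_g}$ for all $j\ne i_u$.

\textbf{Cooperative phase:} ~Each node $i_v$, $v\ne u$, sends to node $i_u$ the sums it has obtained for $j=i_u$. Such a sum has one term in each of $S_v,\cdots,S_{v+s-1}$. Node $i_u$ first takes $v=u+1,\cdots,h-1$ in this order. At each step only the term in $S_{v+s-1}$ is unknown, so it recovers its symbols on that class. It then takes $v=u-1,\cdots,0$, where only the term in $S_v$ is unknown. This covers all the classes.

Since $\beta_1=\beta_2=|S_0|=N/(d-k+h)$, we have proved the following.

\begin{Theorem}\label{Thm_General}
Let $h\ge2$ and $k\le d\le n-h$. The $(n,k)$ Hadamard MSR code with sub-packetization
\begin{equation*}
N=\frac{(d-k+h)(d-k+1)^n}{\gcd(d-k+1,\,h-1)}
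\end{equation*}
has an optimal cooperative repair scheme for any $h$ failed nodes and any $d$ helper nodes.
\end{Theorem}

\begin{Remark}
Theorem \ref{Thm_General} divides the number of instances in \cite{Ye} by $c$. It is an improvement only within the family of Hadamard MSR codes, since the codes of \cite{ZLH} have smaller sub-packetization for $d>k$.
\end{Remark}

\section{Conclusion}\label{Sec_Conclusion}

In this paper, the cooperative repair theorem of Liu, Cai, and Tang was derived from one Vandermonde system and the cosets of one subgroup, uniformly in the number of failed nodes. A related grouping saves the factor $\gcd(d-k+1,h-1)$ for any number of helper nodes.

If $N/(d-k+h)$ is to be an integer, the largest factor that can be saved from Ye's $d-k+h$ instances is $\gcd(d-k+h,(d-k+1)^n)$. Theorem \ref{Thm_Main} attains it for $d=k+1$. We do not know whether it can be attained for every $d$.

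\begin{thebibliography}{99}

\bibitem{Dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \textit{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.

\bibitem{Hu} Y. Hu, Y. Xu, X. Wang, C. Zhan, and P. Li, ``Cooperative recovery of distributed storage systems from multiple losses with network coding,'' \textit{IEEE J. Sel. Areas Commun.}, vol. 28, no. 2, 2010.

\bibitem{Shum} K. W. Shum and Y. Hu, ``Cooperative regenerating codes,'' \textit{IEEE Trans. Inf. Theory}, vol. 59, no. 11, 2013.

\bibitem{YB-coop} M. Ye and A. Barg, ``Cooperative repair: Constructions of optimal MDS codes for all admissible parameters,'' \textit{IEEE Trans. Inf. Theory}, vol. 65, no. 3, 2019.

\bibitem{ZZW} Y. Zhang, Z. Zhang, and L. Wang, ``Explicit constructions of optimal-access MSCR codes for all parameters,'' \textit{IEEE Commun. Lett.}, vol. 24, no. 5, 2020.

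\bibitem{ZXL} Y. Zhang, J. Xu, and Y.-F. Liu, ``Optimal-access cooperative MSR codes: Parity-check matrix construction and a unified transformation,'' arXiv:2609.06372, 2026.

\bibitem{Ye} M. Ye, ``New constructions of cooperative MSR codes: Reducing node size to $\exp(O(n))$,'' \textit{IEEE Trans. Inf. Theory}, vol. 66, no. 12, 2020.

\bibitem{PDC} D. S. Papailiopoulos, A. G. Dimakis, and V. R. Cadambe, ``Repair optimal erasure codes through Hadamard designs,'' \textit{IEEE Trans. Inf. Theory}, vol. 59, no. 5, 2013.

\bibitem{YB-MSR} M. Ye and A. Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \textit{IEEE Trans. Inf. Theory}, vol. 63, no. 4, 2017.

\bibitem{LCT} Y. Liu, H. Cai, and X. Tang, ``A new cooperative repair scheme with $k+1$ helper nodes for $(n,k)$ Hadamard MSR codes with small sub-packetization,'' arXiv:2201.06231, 2022.

\bibitem{ZLH} Z. Zhang, G. Li, and S. Hu, ``Constructing $(h,d)$ cooperative MSR codes with sub-packetization $(d-k+h)(d-k+1)^{\lceil n/2\rceil}$,'' arXiv:2405.02923, 2024.

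\bibitem{Zhang} Y. Zhang, ``New centralized MSR codes with small sub-packetization,'' arXiv:2401.16866, 2024.

\bibitem{SS} S. K. Stein and S. Szab\'o, \textit{Algebra and Tiling: Homomorphisms in the Service of Geometry}, Carus Mathematical Monographs, vol. 25. Mathematical Association of America, 1994.

\bibitem{WCL} G. J. M. van Wee, G. D. Cohen, and S. N. Litsyn, ``A note on perfect multiple coverings of the Hamming space,'' \textit{IEEE Trans. Inf. Theory}, vol. 37, no. 3, 1991.

\end{thebibliography}

\end{document}
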